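\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ind}{Ind}

\title[Local groups of highly connected orbifolds]{How singular can a highly connected orbifold be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $k\geq 12$ and $r\geq 1$ we determine the least codimension in which a $k$-connected orbifold can have a local group of rank $r$. For $r\geq 4$ this number is also the least dimension of such an orbifold, compact or not. In particular, the local groups of a $k$-connected $n$-orbifold have rank at most $2n/(k+1)$. They are cyclic of odd order if $k\geq n$. We also show that every finite group is a local group of compact orbifolds of arbitrarily high connectivity, and we find the dimension this requires up to a factor that depends only on the group.
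\end{abstract}

\maketitle

\section{Introduction}

Near each of its points $x$, an $n$-orbifold $\Orb$ looks like the quotient of $\R^n$ by a finite group $\Gamma_x\subset\Or(n)$, the \emph{local group} at $x$. The homotopy groups of $\Orb$ are those of a classifying space $B\Orb$, which contains a copy of $B\Gamma_x$ for every $x$. One therefore expects high connectivity to leave little room for singularities.

Lytchak \cite{Ly13} confirmed this by proving that all local groups of a $(2n-2)$-connected $n$-orbifold are trivial. Lange and Radeschi \cite{LR23} constructed singular orbifolds of arbitrarily high connectivity. Extending an argument of Lytchak and Wilking \cite{LW16}, they also showed that $2^{a-1}$-connectedness excludes local groups of even order in codimension less than $2^a$. Their main theorem asserts that $n$-connectedness already forces an $n$-orbifold to be a manifold. Its proof needs the normal bundle of a stratum to be orientable, and the statement fails in general, see Remark \ref{rem:LR}.

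Here we replace the alternative between manifolds and singular orbifolds by a sharp bound on the local groups, which applies however the connectivity compares with the dimension. The \emph{rank} of a finite group is the largest $r$ for which it contains $\Z_p^r$ for some prime $p$. The \emph{codimension} of a subgroup or an element of $\Or(n)$ is that of its fixed subspace. For $k,r\geq1$ put $s=\lfloor k/4\rfloor+1$ and
\[
c(k,r)=2rs+
\begin{cases}
0 & \text{if } k\not\equiv 3 \bmod 4,\\
\min\{r,2s\} & \text{if } k\equiv 3 \bmod 4,\ r \text{ is even and } 2s+1 \text{ is prime},\\
\min\{2r,2s\} & \text{otherwise.}
\end{cases}
\]
Our obstruction result reads as follows.

\begin{maintheorem}\label{thm:rank}
Let $\Orb$ be a $k$-connected $n$-orbifold with $k\geq12$.
\begin{enumerate}
\item Every local group of rank $r\geq1$ has codimension at least $c(k,r)$. In particular, $r\leq 2n/(k+1)$.
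\item Every local group of codimension at most $k$ is cyclic of odd order. If $k\geq n$, this applies to all local groups.
\end{enumerate}
\end{maintheorem}

The bound in (1) is attained in every case.

\begin{maintheorem}\label{thm:sharp}
Let $k\geq12$, $r\geq1$ and $n\geq\max\{c(k,r),2k+2\}$. Then some compact $k$-connected $n$-orbifold has a local group of rank $r$ and codimension $c(k,r)$.
\end{maintheorem}

The primes in these examples grow with $k$. If the local group is prescribed, the relation between dimension and connectivity becomes exponential.

\begin{maintheorem}\label{thm:group}
Let $\Gamma\neq1$ be a finite group, let $p$ be the least prime divisor of $|\Gamma|$, and let $k\geq1$. A $k$-connected $n$-orbifold with a local group isomorphic to $\Gamma$ satisfies $n\geq p^{\lfloor k/(2p-2)\rfloor}$. A compact one exists for every $n\geq 4|\Gamma|^4p^{k/(2p-2)}$.
\end{maintheorem}

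To prove Theorem \ref{thm:rank} we use $K$-theory to turn connectivity into polynomial relations between the weights of $\Z_p^r$, and then we count the weights with a theorem from coding theory. For $k\equiv3\bmod 4$ there is a further obstruction, which the tangent bundle does not detect. It comes from Galois conjugate classes in the second cohomology of a stratum.

\subsection{Summary of the results}
Write $n(k,r)$ for the least dimension of a $k$-connected orbifold with a local group of rank $r$, and $\kappa(n,\Gamma)$ for the largest connectivity of an $n$-orbifold with a local group isomorphic to $\Gamma$. A subscript $c$ indicates that only compact orbifolds are allowed. Since $c(k,r)\geq2k+2$ for $r\geq4$, the theorems above and Remark \ref{rem:lowrank} give the following.

\begin{maintheorem}
Let $k\geq12$, and let $\Gamma$ and $p$ be as in Theorem \ref{thm:group}.
\begin{enumerate}
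\item $n(k,r)=n_c(k,r)=c(k,r)$ for all $r\geq4$.
\item $c(k,r)\leq n(k,r)\leq n_c(k,r)\leq c(k,r)+5$ for $r=2,3$.
\item Both $\kappa(n,\Gamma)$ and $\kappa_c(n,\Gamma)$ are $(2p-2)\log_p n+O(1)$ as $n\to\infty$.
\end{enumerate}
\end{maintheorem}

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the tools from $K$-theory and coding theory. Section \ref{sec:examples} contains the constructions, and with them the proofs of Theorems \ref{thm:sharp} and \ref{thm:group}. Theorem \ref{thm:rank} is proved in Section \ref{sec:obstructions}.

Two questions are left open. Concerning the second, Remark \ref{rem:seven} shows that Theorem \ref{thm:rank} does need a lower bound on $k$.

\begin{qst} What are the exact values of $n(k,r)$ and $n_c(k,r)$ for $r=2,3$? \end{qst}
\begin{qst} What takes the place of $c(k,r)$ for $k\leq11$? \end{qst}

\section{Preliminaries}\label{sec:prelim}

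\subsection{Orbifolds}
Orbifolds are smooth and effective, and have no boundary unless we say so. The group $G=\Or(n)$ acts on the orthonormal frame bundle $F$ of an $n$-orbifold $\Orb$ with the local groups as stabilizers, and $B\Orb=F\times_GEG$. For $A\subset\Orb$ we write $\widehat A$ for the preimage of $A$ in $B\Orb$. Homotopy groups, homology groups and connectivity always refer to these spaces. The preimage of a point $x$ is a model for $B\Gamma_x$, and that of the regular part $\Orb_\reg$ is homotopy equivalent to $\Orb_\reg$. If $\Orb$ is compact, then $B\Orb$ has a CW model with finite skeleta. By general position in $F$, the complement of the strata of codimension $\geq c$ includes into $\Orb$ by a $(c-1)$-connected map.

Call a vector bundle \emph{$k$-trivial} if its pullback to every finite complex of dimension $\leq k$ is stably trivial. A representation of $\Gamma$ is $k$-trivial if the associated bundle over $B\Gamma$ is. The tangent bundle $T\Orb$ is a vector bundle over $B\Orb$, and over $B\Gamma_x$ it is associated with $\Gamma_x\subset\Or(n)$. So in a $k$-connected orbifold every subgroup of a local group acts by a $k$-trivial representation. In \cite{LW16,LR23} this is exploited through Stiefel--Whitney classes. We use $K$-theory instead.

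\subsection{Representations that are $k$-trivial}
For a prime $p$ put
\[
d=\lfloor k/2\rfloor,\qquad h=\lfloor d/(p-1)\rfloor,\qquad \zeta=e^{2\pi i/p}.
\]
The complexification of a real representation $V$ of $E=\Z_p^r$ is a sum of characters $\zeta^{\ell}$ with $\ell\in E^*=\mathrm{Hom}(E,\F_p)$. We call these $\ell$, counted with multiplicity, the \emph{weights} of $V$.

\begin{lem}\label{lem:K}
Let $V$ be a $k$-trivial real representation of $E=\Z_p^r$.
\begin{enumerate}
\item For $g\in E$ the number $\dim V-\tr g$ is divisible by $(1-\zeta)^{d+1}$ in $\Z[\zeta]$, and every eigenvalue $\neq1$ of $g$ has multiplicity divisible by $p^h$.
\item If $p$ is odd, then the weights satisfy $\sum_\ell f(\ell)=0$ for every polynomial $f\colon E^*\to\F_p$ of degree $\leq d$ with $f(0)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The $2j$-skeleton $L_j$ of the infinite lens space $B\Z_p$ has
\[
K^0(L_j)=\Z[y]/\big((1+y)^p-1,\ y^{j+1}\big),
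\]
where $1+y$ is the line bundle of the standard character, see \cite[\S2.7]{At67}. Taking $j=d$ and $y\mapsto\zeta-1$ gives the first claim in (1). If $\zeta^a$ has multiplicity $m_a$, then $\dim V-\tr g=\sum_{a=1}^{p-1}m_a(1-\zeta^a)$. The elements $1-\zeta^a$ form a $\Z$-basis of the ideal $(1-\zeta)$, and $(1-\zeta)^{d+1}$ is a multiple of $p^h(1-\zeta)$. Hence $p^h\mid m_a$.

For (2) let $0\leq d_i<p$ with $0<d_1+\dots+d_r\leq d$. Then $K^0(L_{d_i})/p=\F_p[y_i]/(y_i^{d_i+1})$. By the K\"unneth isomorphism for $K$-theory mod $p$, the tensor product of these rings injects into $K^0(\prod L_{d_i};\Z_p)$. So $\sum_\ell\prod_i(1+y_i)^{\ell_i}=\dim V$ in this tensor product, where the $\ell_i$ are the coordinates of $\ell$. The top coefficient gives $\sum_\ell\prod_i\binom{\ell_i}{d_i}=0$. These products of binomial coefficients span the functions in question.
\end{proof}

\subsection{Kneser's theorem for codes}
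Let $J$ be a finite set, and regard $\F_p^J$ as an algebra under pointwise multiplication. For subspaces $U,U'$ let $UU'$ be the span of all products, and let $\St(U)=\{x : xU\subset U\}$. This is a subalgebra, so it is spanned by indicator functions of subsets of $J$. Clearly $\St(U)\subset\St(UU')$.

\begin{thm}[Mirandola--Z\'emor {\cite[Theorem 3.3]{MZ15}}]\label{thm:kneser}
Nonzero subspaces $U,U'\subset\F_p^J$ satisfy $\dim UU'\geq\dim U+\dim U'-\dim\St(UU')$.
\end{thm}

\section{Examples \& Constructions}\label{sec:examples}

As in \cite{LR23}, we gain connectivity by surgery below the middle dimension. We perform it along a whole complex at once, and also inside the singular strata.

\subsection{Sums along a complex}
Let a compact $n$-orbifold $N$ with boundary be embedded in two $n$-orbifolds $\Orb$ and $\Orb'$. Their \emph{sum along $N$} is obtained by removing the interior of $N$ from both and identifying the two copies of $\partial N$. Attaching $N$ to the sum gives $\Orb\cup_N\Orb'$. So the inclusion of the sum into this union is as highly connected as the pair $(N,\partial N)$.

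The bundles $T\Orb$ and $T\Orb'$ glue to a bundle over the union, which restricts to the stable tangent bundle of the sum. Indeed, the two clutching maps along $\partial N$ differ by the reflection of the normal line. After adding a trivial line, this can be rotated into the reflection of the trivial line, which extends over either half.

The next lemma is a standard fact about stable thickenings, cf.\ \cite{Wa66}.

\begin{lem}\label{lem:thick}
Let $K$ be a finite connected complex of dimension $\leq j$, let $M$ be a manifold of dimension $m\geq2j+2$, and let $f\colon K\to M$ be a map with a stable trivialization of $f^*TM$. Then $f$ is homotopic to a homotopy equivalence onto a compact $m$-dimensional submanifold $R\subset M$, such that $(R,\partial R)$ is $(m-j-1)$-connected and some embedding $R\to\R^m$ induces the given stable trivialization up to homotopy.
\end{lem}

\begin{proof}
Take $K$ simplicial and embed it by general position. The stable trivialization comes from a trivialization of the tangent bundle of an open regular neighborhood. By \cite{Ph67}, every trivialization of the tangent bundle of an open $m$-manifold is homotopic to the differential of an immersion into $\R^m$. As $2j<m$, a small isotopy of $K$ makes this immersion injective on $K$, and hence on a smooth regular neighborhood $R$. The connectivity follows from general position, since $R\setminus K\simeq\partial R$.
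\end{proof}

\begin{prp}\label{prp:kill}
Let $\Orb$ be a compact connected $n$-orbifold, $n\geq2k+2\geq 4$. Suppose that $T\Orb$ is $k$-trivial and that the $k$-skeleton of $B\Orb$ can be deformed into the regular part. Then there is a compact $k$-connected $n$-orbifold with the same local groups.
\end{prp}

\begin{proof}
Lemma \ref{lem:thick}, applied to the $k$-skeleton, yields $R\subset\Orb_\reg$ and an embedding $R\to S^n$. The pair $(\Orb,R)$ is $k$-connected. Hence so are the pair $(\Orb\cup_RS^n,S^n)$ and the space $\Orb\cup_RS^n$. Since $(R,\partial R)$ is $(k+1)$-connected, the sum of $\Orb$ and $S^n$ along $R$ is $k$-connected too.
\end{proof}

\begin{cor}\label{cor:realize}
Let $\Gamma\subset\Or(n)$ be finite, where $n\geq2k+2\geq4$, and suppose that $\codim g>k$ for all $g\neq1$ in $\Gamma$. Then $\Gamma$ is a local group of a compact $k$-connected $n$-orbifold if and only if its representation on $\R^n$ is $k$-trivial.
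\end{cor}

\begin{proof}
Necessity was noted above. For sufficiency apply Proposition \ref{prp:kill} to $S^n/\Gamma$, where $S^n\subset\R^n\oplus\R$.
\end{proof}

\begin{rem}\label{rem:seven}
Let $E=\Z_2^5$ act on $\R^{16}$ with weights the points of an affine hyperplane $x+U\subset E^*$, $x\notin U$. All nontrivial elements have codimension $8$ or $16$. The polynomial $\prod_{u\in U}(X+u)$ is additive in $X$, so the Stiefel--Whitney class $\prod_u(1+x+u)$ vanishes in degrees $1,\dots,7$. The spin class $p_1/2$ reduces to $w_4$, and $H^4(E;\Z)$ injects into $H^4(E;\F_2)$. So the representation is $7$-trivial, and we obtain a $7$-connected $16$-orbifold with a local group of rank $5>2\cdot16/8$.
\end{rem}

\subsection{A twisted cyclic singularity}
Most examples for Theorem \ref{thm:sharp} contain elements of codimension about $k/2$, so Corollary \ref{cor:realize} does not apply to them. They are built from the following piece.

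Let $s\geq2$, let $p\equiv1\bmod 2s$ be a prime, and let $b\in\F_p^\times$ have order $2s$. Let a generator $g$ of $C=\Z_p$ act on $V_s=\Co^s$ by $\mathrm{diag}(\zeta,\zeta^b,\dots,\zeta^{b^{s-1}})$. Weights with vanishing even power sums also underlie the lens spaces of \cite{EMSS77} that are used in \cite{LR23}. What matters here is their symmetry. The map
\[
T(z_1,\dots,z_s)=(z_2,\dots,z_s,\bar z_1)
\]
reverses the orientation and satisfies $TgT^{-1}=g^b$.

For $n>2s$ let $\sigma$ be a reflection of $\R^{n-2s}$, and let $D^n$ be the unit disk in $V_s\oplus\R^{n-2s}$. The mapping torus of $T\oplus\sigma$ on $D^n/C$ is orientable and has classifying space $B(C\rtimes\Z)$. Attach a $2$-handle to it along a circle in the regular part of the boundary that maps to a generator of $\Z$. We call the resulting $(n+1)$-orbifold $X_n$, and its boundary $Q_n$.

\begin{lem}\label{lem:X}
$X_n$ is $(4s-2)$-connected, the pair $(X_n,Q_n)$ is $(n-2)$-connected, and the real representation $V_s$ is $(4s-1)$-trivial.
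\end{lem}

\begin{proof}
Since $b\neq1$, the attaching circle normally generates $C\rtimes\Z$, so $X_n$ is simply connected. The monodromy acts on $H_{2i-1}(C)=\Z_p$ by $b^{i}$, and $b^i\neq1$ for $0<i<2s$. By the Wang sequence, $C\rtimes\Z$ has the homology of a circle in degrees $\leq4s-2$. The first claim now follows from the Hurewicz theorem. For the second, $X_n$ arises from $Q_n$ by attaching a handle of index $n-1$ and then an $n$-disk bundle along its sphere bundle. Finally, $V_s$ is $(4s-2)$-trivial by the first claim, and $\pi_{4s-1}(B\Or)=0$.
\end{proof}

\begin{rem}\label{rem:LR}
The interior of $X_{2s+1}$ is singular, has dimension $2s+2$, and is $(4s-2)$-connected. So an $n$-connected $n$-orbifold need not be a manifold. The argument in \cite[Section 4]{LR23} uses the Gysin sequence of the normal bundle of a stratum with untwisted coefficients. Here the stratum is a M\"obius band and its normal bundle is not orientable. Our proofs do not depend on the results of \cite{LR23}.
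\end{rem}

\begin{rem}\label{rem:lowrank}
For $r\geq2$ the product $Z=(X_{2s+1})^r$ is $(4s-2)$-connected and $(Z,\partial Z)$ is $(2rs-1)$-connected. So $\partial Z$, with corners smoothed, is a compact $(4s-2)$-connected orbifold of dimension $2rs+2r-1$ with a local group $C^r$. Take $s=\lfloor k/4\rfloor+1$, increased by one if $k\equiv3\bmod4$. For $r=2,3$ and $k\geq12$ this gives $n_c(k,r)\leq c(k,r)+5$.
\end{rem}

\subsection{Local groups of given rank}
The next construction avoids the extra dimensions in these products.

\begin{prp}\label{prp:product}
Let $s\geq4$, $r\geq1$, $4s-5\leq k\leq4s-2$ and $n\geq\max\{2rs,2k+2\}$. Then $C^r$, acting on $V_s^r\oplus\R^{n-2rs}$, is a local group of a compact $k$-connected $n$-orbifold.
\end{prp}

\begin{proof}
We have $n\geq8s-8\geq6s$. So $Q=Q_n$ is $k$-connected by Lemma \ref{lem:X}, which settles the case $r=1$. Let $r\geq2$.

By a \emph{$k$-framing} of a bundle we mean a lift of its stable classifying map to the $k$-connected cover of $B\Or$. Such lifts can be added, pulled back and glued. A $k$-framed bundle is $k$-trivial, and over a complex of dimension $\leq k$ every $k$-framing comes from a stable trivialization. Choose a $k$-framing of $TQ$. In a chart $\R^{n-2s}\times V_s/C$ of $Q$, it is the sum of the standard trivialization and a $k$-framing $\theta$ of $V_s$ over $BC$.

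\emph{Step 1: the sum.} Let $\mathcal S$ be the quotient of the unit sphere in $V_s^r\oplus\R^{n+1-2rs}$ by $C^r$. It has a point with the required local group, and $r$ copies of $\theta$ give a $k$-framing of $T\mathcal S$. Let $M_i\subset\mathcal S$ be the set of points whose local group is exactly the $i$-th factor of $C^r$. This is an $(n-2s)$-manifold, homotopy equivalent to a product of lens spaces, and it has a neighborhood $M_i\times V_s/C$. There the $k$-framing is the sum of $\theta$ and a $k$-framing of $TM_i$. All other singular points lie in strata of codimension $\geq4s$.

Apply Lemma \ref{lem:thick} to a $(2s-2)$-skeleton of $M_i$, with a stable trivialization that induces this $k$-framing. We get $R_i\subset M_i$ and an embedding $R_i\to\R^{n-2s}$. For a small disk $D\subset V_s$, the orbifolds $N_i=R_i\times D/C$, with corners smoothed, are disjoint in $\mathcal S$. Each of them embeds in the chart of $Q$, compatibly with the $k$-framings. Let $\Orb$ be the sum of $\mathcal S$ with $r$ copies of $Q$ along the $N_i$, and let $P$ be the corresponding union of classifying spaces.

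Then $T\Orb$ is $k$-trivial. The pairs $(N_i,\partial N_i)$ are $(n-2s+1)$-connected, so $B\Orb\to P$ is $(k+1)$-connected. The $i$-th copy of $Q$ kills the $i$-th factor of $\pi_1(\mathcal S)=C^r$. Thus $\Orb$ is simply connected, and so is $\Orb_\reg$. By Proposition \ref{prp:kill} it remains to deform the $k$-skeleton into $\Orb_\reg$. The obstructions lie in
\begin{equation}\label{eq:obstr}
H^j\big(\Orb;\pi_j(\Orb,\Orb_\reg)\big),\qquad 2s\leq j\leq k.
\end{equation}

\emph{Step 2: the coefficient groups are $2$-primary torsion groups.} Strata of codimension $\geq4s\geq k+2$ do not affect homology in degrees $\leq k$. The remaining singular strata $\Sigma_i$ are the sums along $R_i$ of $M_i$ and the singular set $\Sigma$ of $Q$. Write $\Z^w$ for the orientation system of their normal bundles. The Thom isomorphism gives
\[
H_j(\Orb,\Orb_\reg)\cong\bigoplus_iH_{j-2s}(\widehat\Sigma_i;\Z^w),\qquad j\leq k.
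\]
Let $l=j-2s\leq2s-2$. The pair $(R_i,\partial R_i)$ is $(2s+1)$-connected, so in degree $l$ we may replace $\widehat\Sigma_i$ by $\widehat M_i\cup_{\widehat R_i}\widehat\Sigma$. As $(M_i,R_i)$ is $(2s-2)$-connected, it follows that $H_l(\widehat\Sigma_i;\Z^w)$ is a quotient of $H_l(\widehat\Sigma;\Z^w)$. This group equals $H_l(C\rtimes\Z;\Z^w)$, because $\widehat\Sigma$ is an $S^{n-2s-1}$-bundle over $B(C\rtimes\Z)$. The twisted monodromy acts by $-1$ on $H_0(C)$ and by $-b^a$ on $H_{2a-1}(C)$, and $-b^a\neq1$ for $0<a<s$. So the group is $\Z_2$ for $l=0$ and zero for $0<l\leq 2s-2$. The relative Hurewicz theorem modulo the Serre class of $2$-primary torsion groups proves the claim.

\emph{Step 3: the groups \eqref{eq:obstr} vanish.} Take coefficients in a $2$-primary torsion group. Then $BC$ is acyclic, and neither $\mathcal S$ nor $Q$ has cohomology in degrees $1,\dots,k$. The space $\widehat N_i\simeq R_i\times BC$ has no cohomology above degree $2s-2$. By Mayer--Vietoris, $H^j(\Orb)=H^j(P)=0$ for $2s\leq j\leq k$.
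\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $s=\lfloor k/4\rfloor+1$. If $k\not\equiv3\bmod4$, apply Proposition \ref{prp:product}. For $k=4s-1$ there are three values of $c(k,r)$ to realize.

For $2rs+2r$, apply Proposition \ref{prp:product} with $s+1$ in place of $s$.

For $2rs+2s$, let the kernel of the sum map $C^{r+1}\to C$ act on $V_s^{r+1}$. This representation is $k$-trivial by Lemma \ref{lem:X}. A nontrivial element has at least two nonzero coordinates, hence codimension $\geq4s>k$. Add a trivial summand and apply Corollary \ref{cor:realize}.

For $2rs+r$, with $r$ even and $p=2s+1$ prime, let $\lambda,\mu$ be the standard characters of $\Z_p^2$ and put $\rho=1+\mu+\dots+\mu^{p-1}$. Evaluation at a generator identifies the augmentation ideal of the representation ring of $\Z_p$ with the ideal $(1-\zeta)$, and its $(p-1)$-st power with $(p)$. Hence
\[
\lambda\rho-p=\lambda(\rho-p)+p(\lambda-1)
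\]
lies in the ideal generated by $(\mu-1)^{p-1}$ and $(\lambda-1)^{p-1}$. Both vanish on complexes of dimension $\leq2p-3=k$, where every line bundle is pulled back from $\Co\mathbb P^{p-2}$. So $\lambda\rho$ is $k$-trivial. It has real dimension $4s+2$ and no trivial summand. A nontrivial element fixes at most one complex line, so it has codimension $\geq4s$. Apply Corollary \ref{cor:realize} to the product of $r/2$ copies of this action and a trivial summand.
\end{proof}

\subsection{Prescribed local groups}

\begin{proof}[Proof of Theorem \ref{thm:group}]
The lower bound follows from Lemma \ref{lem:K}(1). For the construction put $\nu=|\Gamma|$ and $d=\lfloor k/2\rfloor$. For each prime $q\mid\nu$ let $u_q=q^{\lfloor d/(q-1)\rfloor+1}$, and let $u$ be the largest $u_q$. Since $q^{1/(q-1)}$ decreases with $q$, we have $d+2\leq u\leq\nu p^{k/(2p-2)}$.

Define $f\colon\Gamma\to\Z$ as follows. Put $f(1)=2\nu u$. If the order of $g\neq1$ is a power of $q$, let $f(g)\in[0,u_q)$ be the residue of $f(1)$ modulo $u_q$. Otherwise put $f(g)=0$. For an irreducible character $\psi$, the sum $\sum_gf(g)\overline{\psi(g)}$ is a Galois invariant algebraic integer, hence an integer, and it is at least $\nu u\,\psi(1)$. So $\nu f$ is a character, and $\nu^2f$ is the character of a complex representation $V$ that contains $\nu^2u$ copies of the regular one. Thus $\dim_\R V=4\nu^3u$, and all nontrivial elements have codimension $\geq2\nu^2u\geq2k+2$. By Corollary \ref{cor:realize} it suffices to show that $V$ is $k$-trivial.

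Call a virtual character \emph{negligible} if it vanishes in $K^0$ of every finite complex of dimension $\leq k$ that maps to the classifying space. Negligible characters form an ideal. They are preserved by induction, which corresponds to the transfer of a finite covering. Put $x=\nu(f-f(1))$. We have to show that $\nu x$ is negligible.

Let $Z\subset\Gamma$ be a cyclic $q$-group with a faithful linear character $\lambda$. Define $\varphi(1)=0$ and $\varphi(g)=(f(g)-f(1))/(\lambda(g)-1)^{d+1}$ for $g\neq1$. These values are algebraic integers, because $(\lambda(g)-1)^{q-1}$ divides $q$. As $\varphi$ is Galois equivariant, $\nu\varphi$ is a virtual character. So $x|_Z=(\lambda-1)^{d+1}\nu\varphi$ is negligible. A covering of degree prime to $q$ is injective on $K$-theory localized at $q$. Passing to Sylow subgroups, we see that $x|_Z$ is negligible for every cyclic $Z\subset\Gamma$. By Artin's induction theorem \cite[\S9.4]{Se77} there are virtual characters $\theta_Z$ of the cyclic subgroups with $\nu=\sum_Z\Ind\theta_Z$. Hence $\nu x=\sum_Z\Ind(\theta_Z\,x|_Z)$ is negligible.
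\end{proof}

\section{Weights \& Obstructions}\label{sec:obstructions}

Throughout this section $\Orb$ is a $k$-connected $n$-orbifold, $k\geq12$, and $s=\lfloor k/4\rfloor+1\geq4$. We let $E=\Z_p^r$, $r\geq1$, be a subgroup of a local group, and use $d$ and $h$ as in Lemma \ref{lem:K}. Note that $d\geq2s-2$. For odd $p$ the number $(h+1)(p-1)$ is even and exceeds $d$, so
\begin{equation}\label{eq:h}
2s\leq(h+1)(p-1).
\end{equation}

Small primes are handled by divisibility alone. The following is a weak form of Ward's bound for divisible codes \cite{Wa92}, proved by a classical character argument of Blichfeldt.

\begin{lem}\label{lem:small}
If $p\leq s$, then $\codim E\geq2rs$. If moreover $k=4s-1$, then $\codim E\geq2r(s+1)$.
\end{lem}

\begin{proof}
Put $\Delta=2^h$ if $p=2$ and $\Delta=2p^h$ otherwise, and let $t=\lfloor\codim E/\Delta\rfloor$. By Lemma \ref{lem:K}(1), every $g\neq1$ has codimension $j\Delta$ for some $1\leq j\leq t$. The function $\beta(g)=p\codim g$ is a virtual character, namely the sum of $p-\sum_{a=0}^{p-1}\zeta^{a\ell}$ over all weights $\ell$. So $\prod_{j=1}^t(jp\Delta-\beta)$ is a virtual character supported at $1$. Its value $t!\,(p\Delta)^t$ there is therefore divisible by $p^r$, and $r\leq t\big(h+1+\frac1{p-1}\big)$.

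For $p=2$ we get $\codim E\geq r\,2^d/(d+2)$. This is at least $r(d+2)\geq2rs$, as $d\geq6$. If $k=4s-1$, then $d=2s-1\geq7$ and it is at least $r(d+3)=2r(s+1)$.

For odd $p$ we get $\codim E\geq2rp^h/(h+\frac32)$. By \eqref{eq:h} it suffices to check that
\[
p^h\geq\big(h+\tfrac32\big)\big(\tfrac12(h+1)(p-1)+1\big).
\]
Here $h\geq2$, and $h\geq3$ if $p=3$. The inequality holds for $h=2$, $p\geq5$ and for $h=p=3$. Raising $h$ by one multiplies the right side by less than $3$.
\end{proof}

Now let $p>s$. The nonzero weights of $E$ form distinct pairs $\pm\ell_i$, $i\in I$, with multiplicities $w_i\geq1$. They span $E^*$, and $\codim E=2\sum w_i$. Call $J\subset I$ \emph{balanced} if
\[
\sum_{i\in J}w_if(\ell_i)=0\quad\text{for all homogeneous $f$ of degree }2,4,\dots,2s-2.
\]
By Lemma \ref{lem:K}(2), $I$ is balanced. So we can partition it into minimal nonempty balanced sets, which we call \emph{blocks}. For a block $J$ let $r_J$ be the dimension of the span of its weights, and let $m_J=\sum_{i\in J}w_i\geq|J|$. Call $J$ \emph{quadric} if some quadratic form takes the value $1$ on all its weights. In that case $p\mid m_J$.

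The next lemma iterates Theorem \ref{thm:kneser}. Such iterations were applied to divisible set families in \cite{LZ25} and to Cayley--Bacharach sets in \cite{ET26}.

\begin{lem}\label{lem:block}
A block $J$ that is not quadric has $|J|\geq sr_J+(s-2)(r_J-1)$. A quadric block with $r_J\geq2$ has $|J|\geq sr_J+(s-2)(r_J-2)$. Every block has $m_J\geq sr_J$.
\end{lem}

\begin{proof}
A quadric block with $r_J=1$ has $m_J\geq p>s$. Let $J$ be any other block. It is not a singleton, so by minimality no $w_i$ with $i\in J$ is divisible by $p$. Let $U\subset\F_p^J$ consist of the vectors $(f(\ell_i))_{i\in J}$ with $f$ linear, so that $\dim U=r_J$. Put
\[
S=U^2,\qquad D=S+\F_p\cdot1,\qquad P=SD^{s-2}=S+S^2+\dots+S^{s-1}.
\]
The nonzero functional $x\mapsto\sum w_ix_i$ vanishes on $P$, so $\dim P<|J|$. If the indicator function of $J'\subset J$ lies in $\St(P)$, then $J'$ is balanced. Hence $\St(P)$ is one-dimensional, and so is $\St(SD^j)$ for $0\leq j\leq s-2$. Theorem \ref{thm:kneser} now gives $\dim S\geq2r_J-1$ and
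\[
|J|\geq1+\dim S+(s-2)(\dim D-1).
\]
Finally, $\dim D=\dim S$ if $J$ is quadric, and $\dim D=\dim S+1$ if not.
\end{proof}

Since $\sum r_J\geq r$, Lemmas \ref{lem:small} and \ref{lem:block} show that for every prime
\begin{equation}\label{eq:basic}
\codim E\geq2rs.
\end{equation}

\begin{prp}\label{prp:cyclic}
A local group $\Gamma$ with $\codim\Gamma\leq k$ is cyclic of odd order.
\end{prp}

\begin{proof}
An involution has codimension $\geq2^d>k$, so $|\Gamma|$ is odd. Nontrivial irreducible real representations of a group of odd order have even dimension, so $\codim\Gamma\leq4s-2$. By \eqref{eq:basic} the rank is at most one. Hence all Sylow subgroups are cyclic, and $\Gamma$ is a semidirect product of two cyclic groups of coprime orders.

Suppose that $\Gamma$ is not cyclic. Then there are an element $z$ of prime order and an element $y$ of prime power order $q^a$ that acts on $\langle z\rangle$ by an automorphism of order $q$. The eigenspaces of $z$ with eigenvalue $\neq1$ are permuted by $y$ in orbits of length $q$. As $q$ is odd, complex conjugate eigenspaces lie in different orbits. So $2q\leq\codim z\leq4s-2$, and $h=\lfloor d/(q-1)\rfloor\geq1$.

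Apply Lemma \ref{lem:K}(1), for the prime $q$, to $g=y^{q^{a-1}}$. By \eqref{eq:h} we have $4q^h\geq4s>\codim g$. So $g$ has exactly one pair of eigenvalues $\neq1$, each of multiplicity $q^h$. The $(1-\zeta)$-adic valuation of $n-\tr g$ is then $h(q-1)+2$. It is even and exceeds $d$, so it is at least $2s$. Therefore
\[
2s-1\geq q^h\geq1+h(q-1)\geq2s-1.
\]
It follows that $h=1$ and $q=2s-1$, and that $g$, $z$ and $\Gamma$ all have codimension $2q$.

On the complexified normal space, $y$ thus permutes $q$ lines cyclically, and likewise their conjugates. Its eigenvalues there are $\omega^{\pm(v+jq^{a-1})}$, $0\leq j<q$, where $\omega=e^{2\pi i/q^a}$ and $v\in\Z$. Since $g$ has no fixed vector there, $a\geq2$ and $q\nmid v$. So the first Pontryagin class of $T\Orb$ restricts to
\[
\sum_j(v+jq^{a-1})^2=qv^2\neq0\quad\text{in } H^4(\langle y\rangle;\Z)=\Z_{q^a}.
\]
This contradicts $H^4(\Orb;\Z)=0$.
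\end{proof}

The representation $V_s$ is $(4s-1)$-trivial and occurs in a $(4s-2)$-connected orbifold. We show next that it nevertheless does not occur in a $(4s-1)$-connected one. The last step of the proof is Duflot's regularity argument, in the form given by Broto and Henn \cite{BH93}.

\begin{prp}\label{prp:galois}
If $k=4s-1$, then no element of prime order in a local group has codimension $2s$.
\end{prp}

\begin{proof}
Suppose that $g$ is such an element, of order $p$. By Lemma \ref{lem:small} we have $p>s$. Let $\zeta^{\pm a_1},\dots,\zeta^{\pm a_s}$ be its eigenvalues $\neq1$. Replacing $g$ by a power, we may assume that $a_1=1$. Lemma \ref{lem:K}(2) and Newton's identities give $\prod(X^2-a_i^2)=X^{2s}-1$ over $\F_p$. So the $\pm a_i$ are distinct and form a subgroup $A\subset\F_p^\times$ of order $2s$. Let $b$ be a generator of $A$.

\emph{Step 1: the fixed point manifold.} With $G=\Or(n)$ acting on the frame bundle $F$, put
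\[
Y=\{(f,\gamma)\in F\times G:\ \gamma f=f,\ \gamma\text{ is conjugate to }g\}.
\]
Over a tube $G\times_\Gamma\R^n\subset F$ this is $G\times_\Gamma\coprod_\gamma\mathrm{Fix}(\gamma)$, where $\gamma$ runs over the elements of $\Gamma$ that are conjugate to $g$ in $G$. So the projection $\pi\colon Y\to F$ is a proper equivariant immersion of codimension $2s$. Its complexified normal bundle splits into equivariant line bundles on which $\gamma$ acts by $\zeta^a$, $a\in A$. Let $x_a\in H^2_G(Y;\Z)$ be their Chern classes, so that $x_{-a}=-x_a$. The splitting orients the normal bundle, with Euler class $e=x_1x_b\cdots x_{b^{s-1}}$. Thus there is a Gysin map
\[
\pi_!\colon H_G^j(Y)\to H_G^{j+2s}(F)=H^{j+2s}(\Orb),
\]
which is natural in the coefficients.

The group $A$ acts freely on $Y$ by raising $\gamma$ to powers. Let $\tau$ be the automorphism of $H^*_G(Y)$ induced by $b^{-1}$. Then $\tau x_a=x_{ab}$ and $\tau e=-e$. Each point $(f,\gamma)$ gives a restriction map to $H^*(\langle\gamma\rangle)$. It sends $x_a$ to $a\xi$, where $\xi$ is the standard generator in degree two.

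Let $Y_0\subset Y$ be the open part that lies over the strata of codimension $\leq k$. Its complement has codimension $\geq2s$, so $Y_0$ is nonempty and $H^2_G(Y)\cong H^2_G(Y_0)$. By Proposition \ref{prp:cyclic}, a stabilizer over these strata has at most one subgroup of order $p$. Hence, over these strata, $\pi$ is the covering $Y_0\to Y_0/A$ followed by a closed embedding. The self-intersection formula therefore reads
\begin{equation}\label{eq:self}
\pi^*\pi_!u=\sum_{i=0}^{2s-1}\tau^i(eu)\quad\text{on }Y_0.
\end{equation}

\emph{Step 2: a rational class.} Write $X^{2s}-1=\Phi\Psi$, where $\Phi$ is the $2s$-th cyclotomic polynomial. Put $z=\Psi(\tau)x_1\in H^2_G(Y;\Z)$, so that $\Phi(\tau)z=0$. As $b$ is a root of $\Phi$ and a simple root of $X^{2s}-1$, we have $\Psi(b)\neq0$ in $\F_p$. At a point of $Y_0$ the class $\tau^iz$ restricts to $b^i\Psi(b)\xi$. So all $2s$ classes $\tau^i(ez^s)$ restrict to the same nonzero multiple of $\xi^{2s}$. By \eqref{eq:self}, $\pi_!(z^s)\neq0$ in $H^{4s}(\Orb;\Z)$. Since $H_{4s-1}(\Orb)=0$, this group injects into rational cohomology. Hence $z$ is nonzero in $H^2_G(Y;\mathbb Q)$.

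\emph{Step 3: its conjugates.} Evaluation of $z,\tau z,\dots,\tau^{2s-1}z$ maps $H_2^G(Y;\Z)$ onto a nonzero lattice $\Lambda\subset\Z^{2s}$. The induced action of $\tau$ on $\Lambda$ is annihilated by the irreducible polynomial $\Phi$, so its characteristic polynomial is a power of $\Phi$. Now $\mathrm{Hom}(\Lambda,\F_p)$ is a subquotient of $H^2_G(Y;\F_p)$, on which $\tau$ is diagonalizable. So $b^j$ is an eigenvalue of $\tau$ on $H^2_G(Y;\F_p)$ for every $j$ prime to $2s$. Since $s\geq4$, there are more than two units modulo $2s$, and we can take $1<j<s$.

From now on we use coefficients $\F_p$. Choose $\eta\neq0$ of degree two with $\tau\eta=b^j\eta$, and put $x=\sum_{i=0}^{2s-1}b^{-i}\tau^ix_1$. Then $\tau x=bx$, and $x$ restricts to $2s\xi$ at every point. The class $ex^{s-j}\eta$ is $\tau$-invariant and has degree $4s-2j+2<k$. So $\pi_!(x^{s-j}\eta)=0$, and \eqref{eq:self} gives $ex^{s-j}\eta=0$ on $Y_0$.

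\emph{Step 4: $ex^{s-j}$ is not a zero divisor.} Let $Z$ be the centralizer of $g$ in $G$. Then $Y_0=G\times_ZW$, where $W$ is the part on which $\gamma=g$. The central subgroup $\langle g\rangle$ of $Z$ acts trivially on $W$. So the multiplication $\langle g\rangle\times Z\to Z$ induces a split injective ring homomorphism
\[
H^*_G(Y_0)=H_Z^*(W)\to H^*(\langle g\rangle)\otimes H_Z^*(W).
\]
Order the terms in the target by their degree in the first factor. The leading term of the image of $ex^{s-j}$ is a nonzero multiple of $\xi^{2s-j}\otimes1$, and multiplication by this element is injective. Hence $\eta=0$ on $Y_0$, and so on $Y$. This is a contradiction.
\end{proof}

It remains to see how much this obstruction adds to the count of weights.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Part (2) is Proposition \ref{prp:cyclic}. For (1) we show that $\codim E\geq c(k,r)$. The bound on $r$ then follows from $4s\geq k+1$. By \eqref{eq:basic} and Lemma \ref{lem:small} we may assume that $k=4s-1$ and $p>s$. Put $\delta_J=m_J-sr_J\geq0$ and
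\[
\delta=\tfrac12\codim E-rs=\sum_J\delta_J+s\Big(\sum_Jr_J-r\Big).
\]
If $\delta\geq s$ we are done, so let $\delta<s$. Then $E^*$ is the direct sum of the spans of the blocks, and $\delta_J<s$ for every block. We claim:
\begin{itemize}
\item if $p\neq2s+1$, then every block has $\delta_J\geq r_J$;
\item if $p=2s+1$, then every block has $r_J=2$ and $\delta_J\geq1$.
\end{itemize}
In the first case $\delta\geq r$. In the second, $r$ is even and $\delta\geq r/2$. So the claim proves the theorem. Since $2(s-2)\geq s$, Lemma \ref{lem:block} leaves three kinds of blocks to consider. Note that the weights $\ell_i$ of a quadric block define distinct points of projective space.

\emph{Blocks with $r_J=1$.} Some $g\in E$ is annihilated by all weights outside $J$ and by none in $J$. It has codimension $2m_J$, so $\delta_J\geq1$ by Proposition \ref{prp:galois}. Suppose that $p=2s+1$. The span of $J$ contains exactly $s$ pairs of nonzero vectors. Their multiplicities satisfy $s-1$ independent Vandermonde equations over $\F_p$, whose solutions are the constant vectors. As $m_J<2s<p$, these multiplicities are equal as integers. So $s\mid m_J$, which contradicts $0<\delta_J<s$.

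\emph{Blocks with $r_J=2$.} Suppose that $\delta_J\leq1$. As $s-2\geq2$, the block is quadric. So $2s\leq|J|\leq p+1$, and $p$ divides $m_J\in\{2s,2s+1\}$. This forces $m_J=p=2s+1$, and hence $\delta_J=1$.

\emph{Quadric blocks with $r_J=3$.} Here $p$ divides $m_J\in\{4s-2,4s-1\}$, so $p\neq2s+1$. We have $\delta_J\geq3$ unless $s=4$ and $m_J=|J|=14$. In that case $p=7$, and $J$ is a set of $14$ points of multiplicity one in the projective plane over $\F_7$. Apply the balance condition to sixth powers of linear forms. It shows that the number of these points on any line is divisible by $7$. The eight lines through one of them would then contain at least $1+8\cdot6>14$ of the points, which is impossible.
\end{proof}

\end{document}
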